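\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\parskip\smallskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\Bn}{{\bf B_n}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{And\^o dilations on distinguished noncommutative varieties}
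\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By And\^o's theorem, the equation $T_1T_2=T_2T_1$ is inherited by a suitable isometric dilation of a pair of contractions. We prove the same for every noncommutative equation $F=G$ without constant terms such that $F^*F=G^*G$ holds identically on isometries and no variable begins a monomial of both sides. The two sides may be inhomogeneous polynomials or rational functions regular on the closed noncommutative polydisc. The result extends to row contractions and to systems of equations arranged along a forest. For example, if $\varphi$ and $\psi$ are any inner functions in the noncommutative bidisc algebra, then contractions satisfying
$$
T_1\,\varphi(T_1,T_2)\,T_2=T_2\,\psi(T_1,T_2)\,T_1
$$
dilate to unitaries satisfying the same equation, and a sharp And\^o type inequality follows. The proof rests on a fixed point principle for dilations.

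For homogeneous equations we obtain necessary and sufficient conditions. A homogeneous polynomial in any number of contractions can replace the commutator in And\^o's isometric dilation theorem if and only if it is produced by a noncommutative Szeg\H{o} recursion with coefficients in $U(1,1)$. We also characterize all homogeneous varieties of pairs of row contractions on which the theorem holds.
\end{abstract}

\maketitle

\section*{Introduction}

And\^o \cite{An} proved that two commuting contractions dilate to commuting isometries, and Parrott \cite{Pa} showed that three need not. These results raise a general question: which equations between contractions survive dilation?

A number of such equations are known. They include anticommutation \cite{Se}, $q$-commutation \cite{KM}, and commutation along a graph without cycles \cite{Op}. Solel \cite{So} proved the theorem for product systems over $\mathbb N^2$, and hence for two row contractions that commute up to a unitary matrix. Davidson and Katsoulis \cite{DK} treated the covariance relation $T_1T_2=T_2b(T_1)$ for finite Blaschke products $b$, and Ghosh and Sau \cite{GS} have recently obtained unitary dilations for inner covariance relations. Each of these equations is linear in at least one of its unknowns.

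Popescu \cite{Po2} brought And\^o's theorem into his theory of noncommutative varieties \cite{Po1}. For the bi-ball, which consists of the commuting pairs of row contractions, he constructed analytic dilations and sharpened the inequality of Agler and McCarthy \cite{AM}. He asked for noncommutative analogues of their distinguished varieties. An algebraic curve in the bidisc is distinguished precisely when every point of its closure has a representing measure on the part of that closure lying in $\TT^2$. In other words, its points dilate to unitary solutions of its equation. We take the operator version of this property as a definition, and look for the varieties that have it. No commutation is assumed in advance.

Fix ${\bf n}=(n_1,\ldots,n_d)$. Let $X_i=[X_{i,1},\ldots,X_{i,n_i}]$, $1\le i\le d$, be rows of freely noncommuting variables, and let $\cP$ be the algebra of complex polynomials in their entries. The closed {\it free polyball} $\Bn(\cH)$ consists of all tuples $T=(T_1,\ldots,T_d)$ of row contractions $T_i:\cH^{n_i}\to\cH$. We call $T$ {\it isometric} if every $T_i$ is an isometry. The completion of $\cP$ in the norm $\sup_T\|p(T)\|$, taken over all Hilbert spaces, is denoted by $\cA$. Matrices over $\cA$ are normed in the same way.

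An {\it isometric dilation} of $T\in\Bn(\cH)$ is an isometric tuple $V$ on a space $\cK\supset\cH$ such that $P_\cH V_i=T_iP_\cH$ for all $i$. Here and below, an operator acts on a column of vectors entry by entry. It follows that $P_\cH f(V)=f(T)P_\cH$ for all $f\in\cA$. A {\it variety} is the class of common zeros in the free polyball of a subset of $\cA$. We call a variety $\cV$ {\it distinguished} if every point of $\cV$ has an isometric dilation that belongs to $\cV$.

A row $F\in M_{1\times m}(\cA)$ {\it begins in} a set $I\subset\{1,\ldots,d\}$ if $F=\sum_{i\in I}X_ip_i$ with $p_i\in M_{n_i\times m}(\cA)$. An equation $F=G$ is {\it balanced} if $F$ and $G$ begin in disjoint sets and
$$
F(V)^*F(V)=G(V)^*G(V)\qquad\text{for every isometric tuple } V.
$$
This condition does not refer to the solutions of the equation. For polynomials in single contractions, it is an identity in the group algebra of the free group, and is checked by comparing coefficients. Our main result is that
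$$
\text{\it every balanced equation defines a distinguished variety.}
$$
The same holds for systems of balanced equations arranged along a forest (Theorem \ref{main}).

The difficulty is that each unknown may occur many times on both sides, in terms of different degrees. There is then no grading to support an induction and no intertwining operator to lift. In Section 1, we prove a principle that removes this difficulty (Theorem \ref{principle}). Regard the leftmost letter of each monomial as a new unknown, and substitute an arbitrary isometric dilation for all the other letters. If the resulting linear problem can always be solved, then so can the original one. The proof applies Kakutani's fixed point theorem to finite Gram matrices.

In Section 2, we solve the linear problem for balanced equations, by And\^o's device of rotating one defect space onto another. We then pass to unitary dilations and And\^o type inequalities.

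In Section 3, we prove converses. A nonzero homogeneous polynomial $f$ of positive degree in $d$ contractions defines a distinguished variety if and only if
$$
f=\begin{bmatrix}1&-1\end{bmatrix}
\begin{bmatrix}X_{i_1}&0\\0&X_{j_1}\end{bmatrix}g_1\cdots
\begin{bmatrix}X_{i_k}&0\\0&X_{j_k}\end{bmatrix}g_k
\begin{bmatrix}1\\1\end{bmatrix}R,
$$
where $i_1\ne j_1$, $g_1,\ldots,g_k\in U(1,1)$, and $R$ is a homogeneous polynomial (Theorem \ref{hyper}). For two rows, we characterize all homogeneous distinguished varieties (Theorem \ref{tworows}). Popescu's bi-ball is one of them, and imposing further homogeneous equations of degree at least two never yields a smaller one (Corollary \ref{minimal}). This is a reason to work in the free polyball. We do not have a converse for inhomogeneous equations. There, multiplication by an invertible element of $\cA$ can destroy the balance without changing the variety.

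\section{A fixed point principle for isometric dilations}

In this section, we describe dilations by positive forms, prove a fixed point theorem for such forms, and deduce the principle announced above. A tuple $T\in\Bn(\cH)$ is fixed throughout, and $D_i:=(I-T_i^*T_i)^{1/2}$ acts on $\cH^{n_i}$.

The algebraic tensor product $\cP\otimes\cH$ is a left $\cP$-module, and we identify $h\in\cH$ with $1\otimes h$. Write its elements as finite sums $\xi=\sum_w w\otimes h_w$ over words $w$. For a tuple $V$ acting on a space that contains $\cH$, put
$$
\xi(V):=\sum_w w(V)h_w,\qquad \|\xi\|_1:=\sum_w\|h_w\|.
$$
A {\it form} is the quadratic form of a Hermitian sesquilinear form, and {\it positive} means positive semidefinite. The value of a form, or of $\|\cdot\|_1$, on a column is the sum of its values on the entries. In an expression $X_i\xi$, it is understood that $\xi$ is a column of height $n_i$. An isometric dilation $V$ is {\it minimal} if the vectors $\xi(V)$ are dense.

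\begin{lemma}\label{gns}
If $V$ is an isometric dilation of $T$, then the form $\omega(\xi)=\|\xi(V)\|^2$ satisfies
\begin{equation}\label{omega}
\omega(X_i\xi)=\omega(\xi),\qquad \omega(\xi)\ge\|\xi(T)\|^2,\qquad \omega(h)=\|h\|^2\quad(h\in\cH).
\end{equation}
Conversely, every form on $\cP\otimes\cH$ satisfying \eqref{omega} arises in this way from a minimal isometric dilation.
\end{lemma}

\begin{proof}
The first assertion is clear. Given $\omega$, let $\cK\supset\cH$ be the Hilbert space obtained by dividing out the null vectors and completing. Multiplication by $X_i$ induces an isometry $V_i:\cK^{n_i}\to\cK$. The map $\xi\mapsto\xi(T)$ induces a contraction from $\cK$ onto $\cH$ that fixes $\cH$, so it is $P_\cH$. Hence $P_\cH V_i=T_iP_\cH$.
\end{proof}

We need a finite dimensional version of the form $\omega(\xi)-\|\xi(T)\|^2$, perturbed so that it can be positive definite. Fix a finite dimensional subspace $\cE\subset\cH$ and a number $\kappa\in(0,1]$. Let $\cF_m$ be the space of elements of $\cP\otimes\cE$ of degree at most $m$, with $\cF_{-1}=\{0\}$. Put $\nu_i(\xi):=\|D_i\xi(T)\|^2$. We call a form $\delta$ on $\cF_m$ {\it stationary} if
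\begin{equation}\label{stat}
\delta(h)=\kappa^2\|h\|^2\quad(h\in\cE),\qquad
\delta(X_i\xi)=\delta(\xi)+\nu_i(\xi)\quad(\xi\in\cF_{m-1}^{n_i},\ 1\le i\le d).
\end{equation}

\begin{lemma}\label{real}
Let $\delta$ be a positive stationary form on $\cF_N$. There are an isometric dilation $V$ of $T$ on a space $\cK$ and a linear map $\iota:\cF_N\to\cK$ such that
$$
P_\cH\iota\xi=\xi(T),\qquad \|P_\cH^\perp\iota\xi\|^2=\delta(\xi),\qquad
\|\iota\xi-\xi(V)\|\le\kappa\|\xi\|_1,
$$
and $\iota(p\xi)=p(V)\iota\xi$ whenever $p\in\cP$ and $\deg p+\deg\xi\le N$.
\end{lemma}

\begin{proof}
Let $\cG$ be an infinite dimensional Hilbert space with $\dim\cG\ge\dim\cH$. Choose a linear map $\xi\mapsto[\xi]$ from $\cF_N$ to $\cG$ with $\|[\xi]\|^2=\delta(\xi)$. By \eqref{stat}, the rule
$$
D_i\xi(T)\oplus[\xi]\mapsto[X_i\xi],\qquad \xi\in\cF_{N-1}^{n_i},
$$
defines an isometry on a finite dimensional subspace of $\cH^{n_i}\oplus\cG^{n_i}$. Extend it to an isometry $Y_i:\cH^{n_i}\oplus\cG^{n_i}\to\cG$. On $\cK:=\cH\oplus\cG$, define
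\begin{equation}\label{schaffer}
V_i(h\oplus g):=T_ih\oplus Y_i(D_ih\oplus g),
\end{equation}
and put $\iota\xi:=\xi(T)\oplus[\xi]$. Then $V$ is an isometric dilation and $V_i\iota\xi=\iota(X_i\xi)$, which gives the last assertion. In particular, $\iota(w\otimes h)-w(V)h=w(V)[h]$ has norm $\kappa\|h\|$. The norm estimate follows.
\end{proof}

Each element of $\cF_m$ has a unique expression $h+\sum_iX_i\xi_i$ with $h\in\cE$ and $\xi_i\in\cF_{m-1}^{n_i}$. The {\it diagonal} of a form $\gamma$ on $\cF_m$ is the form
$$
\gamma^\Delta\Big(h+\sum_iX_i\xi_i\Big):=\gamma(h)+\sum_i\gamma(X_i\xi_i).
$$
The next lemma is a central completion. Extension arguments of this kind appear in \cite{HMP} and \cite{BT}.

\begin{lemma}\label{central}
Every positive definite stationary form $\delta$ on $\cF_m$ has a positive definite stationary extension $\sigma(\delta)$ to $\cF_{m+1}$ that depends continuously on $\delta$.
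\end{lemma}

\begin{proof}
Let $\Pi_i$ be the projection of $\cF_m^{n_i}$ onto $\cF_{m-1}^{n_i}$ that is orthogonal for the positive definite form $\delta+\nu_i$. It depends continuously on $\delta$. Define
$$
\sigma(\delta)\Big(h+\sum_iX_i\xi_i\Big):=
\delta\Big(h+\sum_iX_i\Pi_i\xi_i\Big)+\sum_i(\delta+\nu_i)(\xi_i-\Pi_i\xi_i).
$$
This form is positive definite and extends $\delta$. By \eqref{stat}, its value at $X_i\xi$ is
$$
(\delta+\nu_i)(\Pi_i\xi)+(\delta+\nu_i)(\xi-\Pi_i\xi)=(\delta+\nu_i)(\xi),
$$
so it is stationary.
\end{proof}

The following result is the core of the paper.

\begin{theorem}\label{fixed}
Let $\cZ$ be a closed convex set of positive forms on $\cF_N$. Assume that every positive stationary form on $\cF_N$ has the same diagonal as some element of $\cZ$. Then $\cZ$ contains a stationary form.
\end{theorem}

\begin{proof}
Relation \eqref{stat} prescribes the values of a stationary form at all vectors $w\otimes h$. By the Cauchy--Schwarz inequality, the positive forms taking these values make up a bounded set. Hence the positive stationary forms make up a compact convex set, which is nonempty by Lemma \ref{central}. Keep only those elements of $\cZ$ that have the same diagonal as a positive stationary form. The hypothesis is unaffected, and $\cZ$ is now nonempty, compact and convex.

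Fix $\epsilon\in(0,1)$ and put $\gamma_\epsilon:=(1-\epsilon)\gamma+\epsilon\gamma^\Delta$ for $\gamma\in\cZ$. Note that
\begin{equation}\label{damp}
(\gamma_\epsilon)^\Delta=\gamma^\Delta\qquad\text{and}\qquad\gamma_\epsilon\ge\epsilon\gamma^\Delta.
\end{equation}
For $m=0,\ldots,N$, we construct a continuous map $\rho_m$ from $\cZ$ to the positive definite stationary forms on $\cF_m$, in such a way that for $m<N$:
\begin{enumerate}
\item[(a)] $\rho_{m+1}(\gamma)$ extends $\rho_m(\gamma)$;
\item[(b)] if $\gamma_\epsilon|_{\cF_{m+1}}$ is a stationary extension of $\rho_m(\gamma)$, then it equals $\rho_{m+1}(\gamma)$.
\end{enumerate}

Let $\rho_0(\gamma):=\kappa^2\|\cdot\|^2$, and suppose that $\rho_m$ has been defined. Put $s(\gamma):=\sigma(\rho_m(\gamma))$. The stationary extensions of $\rho_m(\gamma)$ to $\cF_{m+1}$, positive or not, are the elements of $s(\gamma)+\cL$. Here $\cL$ is the real vector space of forms that vanish on $\cF_m$ and on each subspace $X_i\cF_m^{n_i}$. It does not depend on $\gamma$, and its elements have zero diagonal. Choose a real linear projection $\Lambda$ of the space of all forms on $\cF_{m+1}$ onto $\cL$, and set
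$$
t(\gamma):=s(\gamma)+\Lambda\big(\gamma_\epsilon|_{\cF_{m+1}}-s(\gamma)\big).
$$
This is a stationary extension of $\rho_m(\gamma)$, and it is continuous in $\gamma$. The hypothesis of (b) holds exactly on the closed set
$$
C:=\{\gamma\in\cZ:\ t(\gamma)=\gamma_\epsilon|_{\cF_{m+1}}\}.
$$
For $\gamma\in C$, relation \eqref{damp} gives $t(\gamma)\ge\epsilon\, t(\gamma)^\Delta=\epsilon\, s(\gamma)^\Delta$, and the last form is positive definite. Thus $C$ lies in the relatively open set $O\subset\cZ$ on which $t(\gamma)$ is positive definite. Choose a continuous function $\chi:\cZ\to[0,1]$ that equals $1$ on $C$ and $0$ off $O$. Then $\rho_{m+1}:=\chi t+(1-\chi)s$ has all the required properties.

Now consider the set-valued map
$$
\Psi(\gamma):=\{\gamma'\in\cZ:\ (\gamma')^\Delta=\rho_N(\gamma)^\Delta\},\qquad\gamma\in\cZ.
$$
Its graph is closed, and its values are convex and, by hypothesis, nonempty. Kakutani's theorem \cite{Ka} states that such a map on a nonempty compact convex subset of a finite dimensional space has a point $\gamma$ with $\gamma\in\Psi(\gamma)$.

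For this $\gamma$, put $\delta:=\rho_N(\gamma)$. The forms $\gamma_\epsilon$ and $\delta$ have the same diagonal, so they agree on $\cF_0$ and on each $X_i\cF_{N-1}^{n_i}$. Suppose that they agree on $\cF_m$, where $m<N$. For $\xi\in\cF_m^{n_i}$ we then have
$$
\gamma_\epsilon(X_i\xi)=\delta(X_i\xi)=\delta(\xi)+\nu_i(\xi)=\gamma_\epsilon(\xi)+\nu_i(\xi).
$$
So $\gamma_\epsilon|_{\cF_{m+1}}$ is a stationary extension of $\rho_m(\gamma)$. By (a) and (b), the two forms agree on $\cF_{m+1}$. By induction, $\gamma_\epsilon=\delta$.

We have found, for each $\epsilon$, an element $\gamma\in\cZ$ such that $(1-\epsilon)\gamma+\epsilon\gamma^\Delta$ is stationary. Any limit point of these elements as $\epsilon\to0$ is a stationary form in $\cZ$.
\end{proof}

Consider finitely many rows
$$
f_e=\sum_{i=1}^dX_i\,p_{e,i},\qquad p_{e,i}\in M_{n_i\times m_e}(\cA).
$$
For a Hilbert space $\cK\supset\cH$, put
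$$
\cN_e(\cK):=\{x\in\cK^{m_e}:\ f_e(T)P_\cH x=0\}=\ker f_e(T)\oplus(\cK\ominus\cH)^{m_e}.
$$
Every isometric dilation $V$ on $\cK$ satisfies $\ker f_e(V)\subset\cN_e(\cK)$.

\begin{theorem}\label{principle}
Assume that, for every isometric dilation $V$ of $T$ on a space $\cK$, there are a Hilbert space $\cK'\supset\cH$ and isometries $V_i':\cK^{n_i}\to\cK'$ such that $P_\cH V_i'=T_iP_\cH$ and
\begin{equation}\label{onestep}
\sum_{i=1}^dV_i'\,p_{e,i}(V)x=0\qquad\text{for all $e$ and all } x\in\cN_e(\cK).
\end{equation}
Then $T$ has a minimal isometric dilation $W$, on some space $\cK$, such that $\ker f_e(W)=\cN_e(\cK)$ for all $e$.
\end{theorem}

\begin{proof}
Call $(e,\eta)$ a {\it test pair} if $\eta\in(\cP\otimes\cH)^{m_e}$ and $f_e(T)\eta(T)=0$. Fix a finite set $\Phi$ of test pairs and $\kappa\in(0,1]$. We first find an isometric dilation $V$ such that
\begin{equation}\label{approx}
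\|f_e(V)\eta(V)\|\le(4+\|f_e\|)\,\kappa\,\|\eta\|_1,\qquad(e,\eta)\in\Phi.
\end{equation}
Choose polynomial matrices $\tilde p_{e,i}$ with $\sum_i\|p_{e,i}-\tilde p_{e,i}\|\le\kappa$, and put $\tilde f_e:=\sum_iX_i\tilde p_{e,i}$. Choose $\cE$ to contain the coefficients of every $\eta$ occurring in $\Phi$. Choose $N$ larger than all the numbers $\deg\eta$ and $\deg\eta+\deg\tilde p_{e,i}$. Let $\cZ$ be the closed convex set of positive forms $\gamma$ on $\cF_N$ such that
$$
\gamma(\tilde f_e\eta)\le4\kappa^2\|\eta\|_1^2,\qquad(e,\eta)\in\Phi.
$$

We check the hypothesis of Theorem \ref{fixed}. Given a positive stationary form $\delta$, take $V$ and $\iota$ from Lemma \ref{real}, and then take $V'$ as in \eqref{onestep}. Define a positive form on $\cF_N$ by
$$
\gamma\Big(h+\sum_iX_i\xi_i\Big):=\kappa^2\|h\|^2+\Big\|P_\cH^\perp\sum_iV_i'\,\iota\xi_i\Big\|^2.
$$
It has the same diagonal as $\delta$, because
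$$
\gamma(X_i\xi)=\|\iota\xi\|^2-\|T_i\xi(T)\|^2=\delta(\xi)+\nu_i(\xi)=\delta(X_i\xi).
$$
For $(e,\eta)\in\Phi$ we have $\iota\eta\in\cN_e(\cK)$ and $\|\iota\eta\|\le2\|\eta\|_1$. Therefore \eqref{onestep} gives
$$
\gamma(\tilde f_e\eta)^{1/2}\le\Big\|\sum_iV_i'\,(\tilde p_{e,i}-p_{e,i})(V)\,\iota\eta\Big\|\le2\kappa\|\eta\|_1,
$$
and $\gamma\in\cZ$.

By Theorem \ref{fixed}, the set $\cZ$ contains a stationary form. Now let $V$ and $\iota$ be associated with that form by Lemma \ref{real}. Since $P_\cH f_e(V)\iota\eta=f_e(T)\eta(T)=0$, we obtain
$$
\|f_e(V)\iota\eta\|\le\|P_\cH^\perp\iota(\tilde f_e\eta)\|+\kappa\|\iota\eta\|\le4\kappa\|\eta\|_1.
$$
Together with $\|\iota\eta-\eta(V)\|\le\kappa\|\eta\|_1$, this proves \eqref{approx}.

As $\Phi$ increases and $\kappa\to0$, these dilations form a net. Since $\|\xi(V)\|\le\|\xi\|_1$, a subnet of the forms $\|\xi(V)\|^2$ converges pointwise on $\cP\otimes\cH$. The limit satisfies \eqref{omega}, so it comes from a minimal isometric dilation $W$ on a space $\cK$. Along the subnet, $\|g(V)\eta(V)\|\to\|g(W)\eta(W)\|$ for every polynomial row $g$. By uniform approximation, the same holds for $g=f_e$. Hence $f_e(W)\eta(W)=0$ for every test pair.

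Finally, let $x\in\cN_e(\cK)$, and choose $\eta_k$ with $\eta_k(W)\to x$. Then $\eta_k(T)\to P_\cH x$. If $\eta_k':=\eta_k+1\otimes(P_\cH x-\eta_k(T))$, then $(e,\eta_k')$ is a test pair and $\eta_k'(W)\to x$. Thus $f_e(W)x=0$.
\end{proof}

\section{And\^o type dilations and inequalities for balanced equations}

In this section, we prove the main theorem and draw its consequences for unitary dilations and norm inequalities. We begin with a form of And\^o's rotation argument \cite{An}. We identify $\cK$ with the first summand of $\cK\oplus\cK$.

\begin{lemma}\label{rot}
Let $\cH\subset\cK$, and let $A,B$ be linear maps from a vector space into $\cK$ such that $\|Ax\|=\|Bx\|$ and $P_\cH Ax=P_\cH Bx$ for all $x$. Then there is a unitary $\Theta$ on $\cK\oplus\cK$ that fixes $\cH$ pointwise and satisfies $\Theta B=A$.
\end{lemma}

\begin{proof}
We have $\|h+Bx\|=\|h+Ax\|$ for $h\in\cH$. So the rule $h+Bx\mapsto h+Ax$ defines a partial isometry $C$ on $\cK$. Take $\Theta=\left[\begin{smallmatrix}C&I-CC^*\\ I-C^*C&-C^*\end{smallmatrix}\right]$.
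\end{proof}

A {\it forest} is a graph without loops, multiple edges or cycles. Its role below is modelled on Op\v ela's theorem \cite{Op}.

\begin{theorem}\label{main}
Let $I_1,\ldots,I_r$ be a partition of $\{1,\ldots,d\}$, and let $\Gamma$ be a forest with vertices $1,\ldots,r$. For each edge $e$, with endpoints $a(e)$ and $b(e)$, let $F_e=G_e$ be a balanced equation between rows of length $m_e$, where $F_e$ begins in $I_{a(e)}$ and $G_e$ begins in $I_{b(e)}$. Put $f_e:=F_e-G_e$.

Then every $T\in\Bn(\cH)$ has an isometric dilation $W$, on a space $\cK$, such that
$$
\ker f_e(W)=\ker f_e(T)\oplus(\cK\ominus\cH)^{m_e}\qquad\text{for all } e.
$$
In particular, the variety defined by the equations $F_e=G_e$ is distinguished.
\end{theorem}

\begin{proof}
Write $f_e=\sum_iX_ip_{e,i}$, using the given expressions for $F_e$ and $G_e$. Let $V$ be any isometric dilation of $T$ on a space $\cK$. For $x\in\cN_e(\cK)$ we have $\|F_e(V)x\|=\|G_e(V)x\|$ and
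$$
P_\cH F_e(V)x=F_e(T)P_\cH x=G_e(T)P_\cH x=P_\cH G_e(V)x.
$$
Lemma \ref{rot} provides a unitary $\Theta_e$ on $\cK':=\cK\oplus\cK$ that fixes $\cH$ pointwise and satisfies $\Theta_eG_e(V)=F_e(V)$ on $\cN_e(\cK)$.

Assign the identity operator to one vertex in each component of $\Gamma$, and proceed outwards along the edges. Since there are no cycles, this produces unitaries $\Omega_1,\ldots,\Omega_r$ on $\cK'$ that fix $\cH$ pointwise and satisfy $\Omega_{b(e)}=\Omega_{a(e)}\Theta_e$ for all $e$. Put $V_i':=\Omega_aV_i$ for $i\in I_a$. These are isometries with $P_\cH V_i'=T_iP_\cH$, and
$$
\sum_iV_i'\,p_{e,i}(V)x=\Omega_{a(e)}F_e(V)x-\Omega_{b(e)}G_e(V)x=0,\qquad x\in\cN_e(\cK).
$$
Theorem \ref{principle} now applies.
\end{proof}

The theorem does not require $T$ to solve the equations. It shows that $f_e(W)$ can always be made to have the same rank as $f_e(T)$. Cycles cannot be allowed in $\Gamma$, by the examples of Parrott \cite{Pa} and Op\v ela \cite{Op}. Nor can the two sides begin with the same variable. Indeed, $X_1X_2=X_1X_3$ has solutions with $T_1=0$ and $T_2\ne T_3$, while its isometric solutions have $V_2=V_3$.

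We call a matrix $\varphi$ over $\cA$ {\it inner} if $\varphi(V)$ is an isometry for every isometric tuple $V$.

\begin{example}\label{examples}
(i) The equation $X_1\varphi=X_2\psi$ is balanced for all inner $\varphi\in M_{n_1\times m}(\cA)$ and $\psi\in M_{n_2\times m}(\cA)$. Both functions may depend on all the variables.

(ii) Products of inner functions are inner. So is every transfer function
$$
\varphi=A+BZ(I-DZ)^{-1}C,
$$
where $Z$ is block diagonal with blocks among the rows $X_i$, the scalar matrix $\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ is an isometry, and $I-DZ$ is invertible over $\cA$. To see this, evaluate at an isometric tuple and put $y=(I-DZ)^{-1}Cx$. The matrix maps $x\oplus Zy$ to $\varphi x\oplus y$, and $\|Zy\|=\|y\|$.

(iii) The rows $[X_{1,k}X_{2,l}]_{k,l}$ and $[X_{2,l}X_{1,k}]_{k,l}\,u$ are inner for any unitary matrix $u$. Equating them recovers Solel's theorem \cite{So} for two finite rows. For $u=I$, the variety is the closed bi-ball of \cite{Po2}.

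(iv) The two sides need not be inner. If $n_1=n_2=1$, then $X_1(v-aw)=X_2(w-\bar av)$ is balanced for all words $v,w$ and all $a\in\CC$.
\end{example}

For the rest of this section, assume that $n_1=\cdots=n_d=1$. A {\it unitary dilation} of $T$ is a tuple $U$ of unitaries on a larger space such that $p(T)=P_\cH p(U)|_\cH$ for all $p\in\cP$. Every isometric tuple $V$ is the restriction of a unitary tuple to an invariant subspace, for instance of $U_i=\left[\begin{smallmatrix}V_i&I-V_iV_i^*\\0&V_i^*\end{smallmatrix}\right]$. So it is enough to test the identity $F^*F=G^*G$ on unitaries. For polynomials, it is thus an identity over the group algebra $\CC[\FF_d]$ of the free group on $X_1,\ldots,X_d$.

Let $f\mapsto f^\sharp$ be the isometry of $\cA$ that reverses words and conjugates coefficients, so that $f^\sharp(T^*)=f(T)^*$. For a variety $\cV$, the class $\cV^*:=\{T^*:T\in\cV\}$ is the variety defined by the corresponding functions $f^\sharp$. The next argument is standard.

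\begin{proposition}\label{unitary}
Every point of a variety $\cV$ has a unitary dilation in $\cV$ if and only if both $\cV$ and $\cV^*$ are distinguished.
\end{proposition}

\begin{proof}
The restriction of a unitary dilation to the invariant subspace generated by $\cH$ is an isometric dilation. Applying this to $U$ and to $U^*$ proves necessity.

Conversely, start from $T^{(0)}=T$ and construct tuples $T^{(k)}\in\cV$ on increasing spaces $\cH_k$. For odd $k$, let $T^{(k)}$ be an isometric dilation of $T^{(k-1)}$. For even $k\ge2$, let $T^{(k)*}$ be an isometric dilation of $T^{(k-1)*}$. Then $p(T^{(l)})$ compresses to $p(T^{(k)})$ whenever $l\ge k$. Let $U_i$ be the contraction on $\overline{\bigcup_k\cH_k}$ whose compression to each $\cH_k$ is $T_i^{(k)}$. If a compression of a contraction is isometric, then it is a restriction. Hence $U$ restricts to $T^{(k)}$ for odd $k$, and $U^*$ restricts to $T^{(k)*}$ for even $k\ge2$. It follows that $U$ is a unitary dilation of $T$ and lies in $\cV$.
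\end{proof}

\begin{theorem}\label{innerthm}
Let $\varphi,\psi\in\cA$ be inner, and let $b_1,\ldots,b_4$ be nonconstant finite Blaschke products. Let $i\ne j$ and $k\ne l$. Then every tuple of contractions such that
$$
b_1(T_i)\,\varphi(T)\,b_2(T_k)=b_3(T_j)\,\psi(T)\,b_4(T_l)
$$
has a unitary dilation satisfying the same equation.
\end{theorem}

\begin{proof}
Applying an automorphism of the unit disc to each variable induces an automorphism of $\cA$. It preserves contractions, isometric tuples and isometric dilations. We may therefore assume that $b_1(0)=b_3(0)=0$. The two sides are then inner and begin in $\{i\}$ and $\{j\}$. By Theorem \ref{main}, the variety $\cV$ of the equation is distinguished.

Let $u$ be the tuple of generators of the full group $C^*$-algebra $C^*(\FF_d)$. This algebra has a separating family of finite dimensional representations \cite{Ch}, so the isometries $\varphi(u)$ and $\psi(u)$ are unitary. Hence $\varphi^\sharp$ and $\psi^\sharp$ are inner. Thus $\cV^*$ is defined by an equation of the same type, with $(i,j)$ and $(k,l)$ interchanged, and it is distinguished as well. Proposition \ref{unitary} gives the result.
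\end{proof}

\begin{corollary}\label{ineq}
If $\cV$ is distinguished and $T\in\cV$, then
$$
\|[p_{rs}(T)]\|\le\sup\big\{\|[p_{rs}(V)]\|:\ V\in\cV\text{ is isometric}\big\}
$$
for every matrix $[p_{rs}]$ of polynomials. Suppose that $\cV^*$ is distinguished too, as in Theorem \ref{innerthm}. Let $C^*(\cV)$ be the universal $C^*$-algebra of a unitary tuple $u$ satisfying the equations of $\cV$. Then
$$
\sup_{T\in\cV}\|[p_{rs}(T)]\|=\|[p_{rs}(u)]\|,
$$
and $C^*(\cV)$ is the $C^*$-envelope of the operator algebra defined by these norms.
\end{corollary}

\begin{proof}
The inequalities follow by compression, and the last supremum is attained at $T=u$. A unital completely positive map that agrees with a representation of $C^*(\cV)$ on the unitaries $u_i$ has them in its multiplicative domain, so it equals that representation. Thus every representation has the unique extension property, and the Shilov ideal is zero.
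\end{proof}

The first inequality holds for rows of any length, with the same proof. For the commutator we have $C^*(\cV)=C(\TT^2)$, and we recover And\^o's inequality. The case with no equations appears in \cite{SS}.

\section{Homogeneous distinguished varieties, Szeg\H{o} recursions}

In this section, we show that for homogeneous equations a balance condition is also necessary. The test operators are nilpotent, as in Parrott's example \cite{Pa}. We repeatedly use the following observation: if $W$ is an isometric dilation of $T$, then
\begin{equation}\label{rigid}
\|T_ix\|=\|x\|\quad\Longrightarrow\quad W_ix=T_ix.
\end{equation}

We begin with one equation in $d\ge2$ single contractions. Put $J=\diag(1,-1)$, and let $U(1,1)$ be the group of complex $2\times2$ matrices $g$ with $g^*Jg=J$. A {\it letter matrix} is a matrix $Z=\diag(X_i,X_j)$, where $i=j$ is allowed. It satisfies $Z^*JZ=J$ over $\CC[\FF_d]$.

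\begin{lemma}\label{szego}
Let $p,q$ be nonzero homogeneous polynomials of the same degree. Then $p^*p=q^*q$ in $\CC[\FF_d]$ if and only if
$$
\begin{bmatrix}p\\q\end{bmatrix}=g_1Z_2g_2\cdots Z_kg_k\begin{bmatrix}1\\1\end{bmatrix}R
$$
for some $k\ge1$, matrices $g_s\in U(1,1)$, letter matrices $Z_s$, and a homogeneous polynomial $R$.
\end{lemma}

\begin{proof}
Put $v=\left[\begin{smallmatrix}p\\q\end{smallmatrix}\right]$, so that the identity reads $v^*Jv=0$. Sufficiency is clear. For necessity, write $v=\sum_wc_ww$ with $c_w\in\CC^2$, and argue by induction on the degree $m$.

Suppose first that the coefficients $c_w$ span a line, as they do when $m=0$. Then $v=cR$ with $c\in\CC^2$ and $\langle Jc,c\rangle=0$. After rescaling $R$, the vector $c$ is the image of $\left[\begin{smallmatrix}1\\1\end{smallmatrix}\right]$ under a diagonal unitary, and we may take $k=1$.

Now suppose that the coefficients span $\CC^2$. Let $E_i$ be the span of those $c_w$ for which $w$ begins with $X_i$. If $w$ and $w'$ begin with different letters, then $w^{-1}w'$ is a reduced word of length $2m$. Its coefficient in $v^*Jv$ is $\langle Jc_{w'},c_w\rangle$. Hence the spaces $E_i$ are mutually $J$-orthogonal.

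If some $E_i$ equals $\CC^2$, then the others vanish and $v=\diag(X_i,X_i)v'$. Otherwise, two of these spaces are distinct $J$-orthogonal lines $E_i$ and $E_j$, and the others vanish. One line is positive and the other is negative, so in a suitable order they are spanned by the columns of some $g\in U(1,1)$. Then $v=g\diag(X_i,X_j)v'$.

In both cases, $v'$ is nonzero and homogeneous of degree $m-1$, and $v'^*Jv'=0$. This forces both entries of $v'$ to be nonzero, and the induction hypothesis applies.
\end{proof}

\begin{theorem}\label{hyper}
Let $f$ be a nonzero homogeneous polynomial of degree $m\ge1$ in $X_1,\ldots,X_d$. The following statements are equivalent.
\begin{enumerate}
\item[(i)] Every tuple of contractions with $f(T)=0$ has an isometric dilation with $f(V)=0$.
\item[(ii)] $f=X_ip-X_jq$, where $i\ne j$ and $p^*p=q^*q$ in $\CC[\FF_d]$.
\item[(iii)] There are $g_1,\ldots,g_k\in U(1,1)$, letter matrices $Z_1,\ldots,Z_k$, and a homogeneous polynomial $R$, such that $Z_1$ contains two different letters and
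$$
f=\begin{bmatrix}1&-1\end{bmatrix}Z_1g_1\cdots Z_kg_k\begin{bmatrix}1\\1\end{bmatrix}R.
$$
\end{enumerate}
Moreover, every tuple of contractions with $f(T)=0$ has a unitary dilation with $f(U)=0$ if and only if both $f$ and $f^\sharp$ satisfy these conditions.
\end{theorem}

\begin{proof}
Lemma \ref{szego} shows that (ii) and (iii) are equivalent, and Theorem \ref{main} shows that (ii) implies (i). The last assertion will follow from Proposition \ref{unitary}. It remains to prove that (i) implies (ii).

Write $f=\sum_iX_ip_i$. Let $U$ be a tuple of unitaries on a space $\cK$, and let $x\in\cK$. Put $y_i:=p_i(U)x$ and $a_i:=\|y_i\|$. Renumber so that $a_1\ge a_2\ge\cdots$, and set $a_3=0$ if $d=2$. We claim that $a_1=a_2$ and $a_3=0$.

If not, then $a_2-a_3<a_1$. Let $t_3,\ldots,t_d$ range over the complex numbers with $|t_i|=a_i$. The modulus of their sum is at most $a_3$ for alternating signs and at least $a_3$ for equal signs. By connectedness, it equals $a_3$ for some choice. Take $t_2$ of modulus $a_2$ in the direction opposite to this sum, and put $t_1:=-\sum_{i\ge2}t_i$. Then
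$$
\sum_it_i=0,\qquad |t_1|=a_2-a_3<a_1,\qquad |t_i|=a_i\quad(i\ge2).
$$

Let $\cH:=\cH_m\oplus\cdots\oplus\cH_1\oplus\cH_0$, where $\cH_m=\CC x$, $\cH_0=\CC$, and the remaining summands are copies of $\cK$. Regard the vectors $y_i$ as elements of $\cH_1$. Define a contraction $T_i$ as follows. For $s\ge2$, it maps $\cH_s$ into $\cH_{s-1}$ by $U_i$. It maps $\cH_1$ into $\cH_0$ by a contractive functional that takes $y_i$ to $t_i$. It vanishes on $\cH_0$.

Then $f(T)x=\sum_it_i=0$, and $f(T)$ vanishes on the other summands for reasons of degree. So $T$ has an isometric dilation $W$ with $f(W)=0$. By \eqref{rigid}, we have $p_i(W)x=y_i$, and hence $\sum_iP_\cH^\perp W_iy_i=0$. But $\|P_\cH^\perp W_iy_i\|^2=a_i^2-|t_i|^2$, so exactly one term of this sum is nonzero. This contradiction proves the claim.

Take for $U$ the left regular representation of $\FF_d$ and for $x$ the basis vector at the identity. The claim shows that exactly two of the polynomials $p_i$ are nonzero, say $p_i$ and $p_j$. For arbitrary $U$ and $x$, it then gives $\|p_i(U)x\|=\|p_j(U)x\|$. This is (ii).
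\end{proof}

If every $Z_s$ is replaced by $\diag(z,1)$, the products in (iii) become the transfer matrices of the Szeg\H{o} recursion for orthogonal polynomials on the circle, up to unimodular factors. The commutator corresponds to $Z_1=\diag(X_1,X_2)$, $Z_2=\diag(X_2,X_1)$, $g_1=g_2=I$ and $R=1$.

\begin{example}
For $t\in\CC$, consider the equation
$$
T_1^2-T_2^2=t\,(T_1T_2-T_2T_1).
$$
Here $p=X_1-tX_2$ and $q=X_2-tX_1$, and $p^*p=q^*q$ exactly when $t$ is real. Passing to $f^\sharp$ replaces $t$ by $-\bar t$. Thus, for real $t$, all contractive solutions dilate to unitary solutions. For nonreal $t$, some solution does not even dilate to an isometric one. The scalar solutions form the curve $z^2=w^2$ for every $t$, so they do not detect the difference.
\end{example}

We now allow any number of equations, in two rows $X_1$ and $X_2$ of arbitrary lengths. A variety defined by homogeneous polynomials of positive degree can be written as $\cV=\{f_1=f_2=\cdots=0\}$, where
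$$
f_m=X_1p_m-X_2q_m
$$
is a finite row, possibly zero, of homogeneous polynomials of degree $m$. Let $\cV_m$ be the variety defined by $f_1,\ldots,f_m$. Thus $\cV_0$ is the whole free polyball, and $\cV_\infty=\cV$.

\begin{theorem}\label{tworows}
The variety $\cV$ is distinguished if and only if, for all $1\le k\le m<\infty$,
\begin{equation}\label{crit}
p_k(V)^*p_m(V)=q_k(V)^*q_m(V)\qquad\text{for every isometric } V\in\cV_{m-1}.
\end{equation}
In particular, a variety defined by a single homogeneous row $X_1p-X_2q$ is distinguished if and only if the equation $X_1p=X_2q$ is balanced.
\end{theorem}

\begin{proof}
Assume that $\cV$ is distinguished, and let $V\in\cV_{m-1}$ be isometric. Define $L$ on $\CC^m$ by $Le_1=0$ and $Le_s=e_{s-1}$ for $s\ge2$. The tuple $V\otimes L$ belongs to $\cV$, so it has an isometric dilation $W\in\cV$. By \eqref{rigid}, the equation $f_k(W)(x\otimes e_k)=0$ reads
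$$
W_1(p_k(V)x\otimes e_1)=W_2(q_k(V)x\otimes e_1),\qquad k\le m.
$$
Taking inner products of these equalities gives \eqref{crit}.

Conversely, assume \eqref{crit}. We prove that $\cV_m$ is distinguished by induction on $m\in\{0,1,\ldots,\infty\}$. For $m=0$, use \eqref{schaffer} with arbitrary isometries $Y_i$. Let $m\ge1$, and let $T\in\cV_m$ act on $\cH$.

We construct spaces $\cK_0=\cH,\cK_1,\cK_2,\ldots$, each containing a copy of $\cH$, and isometries $V_i^t:\cK_{t-1}^{n_i}\to\cK_t$ with $P_\cH V_i^t=T_iP_\cH$. Let $S^t$ be the tuple on $\cK_0\oplus\cdots\oplus\cK_t$ that acts as $V^{s+1}$ on $\cK_s$ for $s<t$ and vanishes on $\cK_t$. We require that $S^t\in\cV_m$. This holds for $S^0=0$.

Suppose that $S^t$ has been constructed, and put $r=\min\{m,t+1\}$. Formula \eqref{schaffer}, with arbitrary isometries $Y_i$ into a sufficiently large space, gives $\cK'\supset\cH$ and isometries $A_i:\cK_t^{n_i}\to\cK'$ with $P_\cH A_i=T_iP_\cH$. For $x=(x_1,\ldots,x_r)$, where $x_k$ is a column over $\cK_{t+1-k}$, put
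$$
\hat px:=\sum_{k=1}^rp_k(S^t)x_k\in\cK_t^{n_1},\qquad
\hat qx:=\sum_{k=1}^rq_k(S^t)x_k\in\cK_t^{n_2}.
$$
By the induction hypothesis, $S^t$ has an isometric dilation $W\in\cV_{r-1}$. By \eqref{rigid}, we may replace $S^t$ by $W$ in these two sums. Then \eqref{crit} gives $\|\hat px\|=\|\hat qx\|$. Moreover,
$$
P_\cH(A_1\hat px-A_2\hat qx)=\sum_{k=1}^rf_k(T)P_\cH x_k=0.
$$
Lemma \ref{rot} gives a unitary $\Theta$ on $\cK_{t+1}:=\cK'\oplus\cK'$ that fixes $\cH$ pointwise and satisfies $\Theta A_2\hat q=A_1\hat p$. With $V_1^{t+1}:=A_1$ and $V_2^{t+1}:=\Theta A_2$, we have $S^{t+1}\in\cV_m$.

For $\xi=\sum_ww\otimes h_w$ and $t\ge\deg\xi$, place $h_w$ in the copy of $\cH$ inside $\cK_{t-|w|}$, and put $\xi_t:=\sum_ww(S^t)h_w\in\cK_t$. For all large $t$,
$$
(X_i\xi)_{t+1}=V_i^{t+1}\xi_t,\qquad P_\cH\xi_t=\xi(T),\qquad (f_k\eta)_t=0\quad(k\le m).
$$
Let $\omega(\xi)$ be a fixed Banach limit of the bounded sequence $\|\xi_t\|^2$. Then $\omega$ satisfies \eqref{omega} and vanishes at every $f_k\eta$ with $k\le m$. The minimal dilation given by Lemma \ref{gns} therefore lies in $\cV_m$.
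\end{proof}

We close by returning to the bi-ball of \cite{Po2}, which is distinguished by Example \ref{examples}(iii).

\begin{corollary}\label{minimal}
Let $\cV$ be obtained from the closed bi-ball of commuting pairs of row contractions by imposing homogeneous polynomial equations of degree at least two. If $\cV$ is distinguished, then it is the whole closed bi-ball.
\end{corollary}

\begin{proof}
We have $f_1=0$, and $f_2$ contains the row $X_1p'-X_2q'$ of all commutators $X_{1,k}X_{2,l}-X_{2,l}X_{1,k}$. Suppose that an entry $g=X_1p-X_2q$ of some $f_m$ is not in the ideal generated by these commutators, and take $m$ minimal.

Choose unitary rows $S$ and $S'$ of lengths $n_1$ and $n_2$, each with linearly independent monomials. One may use the generators of a Cuntz algebra, or the bilateral shift when the length is one. Then $V=(S\otimes I,I\otimes S')$ is an isometric point of $\cV_{m-1}$, and the row $\Omega:=V_1p'(V)=V_2q'(V)$ is unitary. By \eqref{crit},
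$$
\Omega^*g(V)=p'(V)^*p(V)-q'(V)^*q(V)=0.
$$
So $g(V)=0$. The operators $w(S)\otimes w'(S')$ are linearly independent, and hence $g$ lies in the ideal generated by the commutators. This is a contradiction.
\end{proof}

\end{document}
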